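\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}

\title[Two sequences of solutions for critical double phase problems]
{Two sequences of solutions for critical double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the critical double phase problem
\[
-\dv\big(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\big)
=\lambda|u|^{\vartheta-2}u+|u|^{p^*-2}u\ \text{ in }\Omega,
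\quad u=0\ \text{ on }\partial\Omega,
\]
in a bounded Lipschitz domain, with an arbitrary $\lambda>0$. For $1<\vartheta<p<N$, any $q>p$ and any integrable weight $\mu\ge0$, we obtain a sequence of sign-changing solutions whose negative energies obey an exact Weyl law. Under a geometric condition on $\mu$, which allows the weight to jump and to vanish on open sets, and an explicit lower bound on $\vartheta$, we obtain a second sequence whose energies tend to $+\infty$. The second result rests on an a priori $L^\infty$-bound that holds at every energy level.
\end{abstract}

\maketitle

\section{Introduction}

In 1994, Ambrosetti-Br\'ezis-Cerami \cite{ABC} examined the case $p=2$ of the concave-convex problem
\begin{equation}\label{plap}
-\dv\big(|\nabla u|^{p-2}\nabla u\big)=\lambda|u|^{\vartheta-2}u+|u|^{r-2}u\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $1<\vartheta<p<r\le p^*=Np/(N-p)$. For $r<p^*$ and small $\lambda>0$ they found infinitely many solutions of negative energy and infinitely many of positive energy. Bartsch-Willem \cite{BW} then removed the restriction on $\lambda$. The first family survives when $r=p^*$. This was shown by Garc\'{\i}a Azorero-Peral Alonso \cite{GP} for small $\lambda$, and the truncation method of Wang \cite{Wang} gives it for all $\lambda>0$, see also Kajikiya \cite{Kaj}.

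The second family is much harder to reach in the critical case, since it lies at levels where the Palais-Smale condition is not available. Devillanova-Solimini \cite{DS} overcame this for $\vartheta=p=2$ and $N\ge7$ by proving that bounded sequences of solutions of subcritical approximations are compact. Cao-Peng-Yan \cite{CPY} extended their theorem to $\vartheta=p$ and $N>p^2+p$, and Han \cite{Han} treated $p=2$ and $2^*-1<\vartheta<2$. Variants with Hardy-Sobolev terms are due to Wang-Xiang \cite{WX} and Echarghaoui-Zaimi \cite{EZ}.

Our subject is the analogue of \eqref{plap} for the double phase operator. Its energy density was proposed by Zhikov \cite{Zhikov} as a model for composites of two materials, and its regularity theory was developed by Colombo-Mingione \cite{CM}, among others. Let $\Omega\subset\R^N$, $N\geq 2$, be a bounded Lipschitz domain, let $\lambda>0$ and $1<\vartheta<p^*$, and consider
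\begin{equation}\label{problem}
\begin{aligned}
-\dv\big(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\big)
&=\lambda|u|^{\vartheta-2}u+|u|^{p^*-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Weak solutions are the critical points, in the space $W_0^{1,\HH}(\Omega)$ of Section~\ref{sec2}, of
\[
J_\lambda(u)=\int_\Omega\Big(\frac1p|\nabla u|^p+\frac{\mu(x)}q|\nabla u|^q
-\frac\lambda\vartheta|u|^\vartheta-\frac1{p^*}|u|^{p^*}\Big)\dx .
\]
Farkas-Fiscella-Winkert \cite[Theorem 1.1]{FFW} proved that if $\vartheta<p$ and
\begin{equation}\label{FFW}
1<p<q<N,\qquad q<p^*,\qquad 0\le\mu\in L^\infty(\Omega),
\end{equation}
then \eqref{problem} has infinitely many solutions of negative energy for all small $\lambda$. We improve this theorem in two directions. The first result has weaker hypotheses, covers every $\lambda$, and determines the asymptotics of the energies.

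\begin{theorem}\label{thm1}
Let $1<\vartheta<p<N$, $q>p$, $0\le\mu\in L^1(\Omega)$, and put $\beta=p\vartheta/(p-\vartheta)$. For every $\lambda>0$, problem \eqref{problem} has distinct pairs $\pm u_k$, $k\ge k_0$, of sign-changing weak solutions with negative energy such that $u_k\to0$ in $W_0^{1,\HH}(\Omega)$ and in $L^\infty(\Omega)$. The energy $J_\lambda(u_k)$ is the $k$-th minimax level \eqref{ck}, and
\begin{equation}\label{weyl}
\lim_{k\to\infty}k^{\frac\beta N}J_\lambda(u_k)
=-\mathfrak w\,\lambda^{\frac p{p-\vartheta}}\,|\Omega|^{1+\frac\beta N},
\end{equation}
where $\mathfrak w\in(0,\infty)$ depends only on $N$, $p$ and $\vartheta$.
\end{theorem}

The second and principal result supplies the family of positive energy. It uses two conditions on a fixed bounded representative of $\mu$.
\begin{enumerate}
\item[(H$_1$)] Every $x_0\in\overline\Omega$ is the center of a ball $B$ for which one of the following holds:
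\begin{enumerate}
\item[(a)] the restriction map $W_0^{1,\HH}(\Omega)\to L^{p^*}(\Omega\cap B)$ is compact;
\item[(b)] there are a unit vector $e$, $\delta_0\in(0,1)$ and $L\ge0$ such that
\[
x+h\in\Omega\quad\text{and}\quad\mu(x+h)\le(1+L|h|)\,\mu(x)
\]
whenever $x\in\Omega\cap B$, $|h|<\delta_0$ and $h\cdot e\ge(1-\delta_0)|h|$.
\end{enumerate}
\item[(H$_2$)] There are $a\in[0,N(q-p)/p]$ and $L'\ge1$ such that
\[
\mu(x)\le L'\big(\mu(y)+|x-y|^a\big)\quad\text{for all }x,y\in\Omega .
\]
\end{enumerate}
Every bounded weight satisfies (H$_2$) with $a=0$. So this condition is no restriction, and serves only to widen the range of $\vartheta$ for more regular weights. We set
\begin{equation}\label{kappa}
\sigma=\frac{p^*(q-a)}{p^*-a},\qquad
\tau=\min\Big\{p^*-\sigma,\frac p{N-p}\Big\},\qquad
\kappa=\frac{N-\sigma}{\sigma}\,\tau .
\end{equation}
Under \eqref{FFW} we have $a<q$, $p\le\sigma\le q$ and $0<\kappa\le1$.

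\begin{theorem}\label{thm2}
Assume \eqref{FFW}, \textnormal{(H$_1$)}, \textnormal{(H$_2$)} and $\max\{1,p^*-\kappa\}<\vartheta<p^*$. For every $\lambda>0$, problem \eqref{problem} has a sequence of bounded weak solutions $v_k$ with $J_\lambda(v_k)\to+\infty$. Moreover, for every $b\in\R$, the set of weak solutions with $J_\lambda\le b$ is bounded in $L^\infty(\Omega)$ and compact in $W_0^{1,\HH}(\Omega)$.
\end{theorem}

\begin{remark}\upshape
(i) Alternative (a) holds at $x_0$ if $\mu$ has a positive lower bound near $x_0$, by Rellich's theorem in $W^{1,q}$. Alternative (b) holds if $\mu$ vanishes near $x_0$, because $\Omega$ is Lipschitz. So (H$_1$) concerns only the interface between the two phases. For a Lipschitz domain $D\Subset\Omega$ and $m>0$, it is satisfied by
\[
\mathbf 1_D,\qquad\mathbf 1_{\Omega\setminus D},\qquad
\dist(\cdot,\R^N\setminus D)^m,\qquad\dist(\cdot,D)^m .
\]
Indeed, on $\partial D$ one takes a cone pointing into the region where $\mu=0$. The last two weights satisfy (H$_2$) with $a=\min\{m,N(q-p)/p\}$.

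(ii) If $a=N(q-p)/p$, then $\sigma=p$ and $\kappa=1$. This is the case under the usual hypothesis $\mu\in C^{0,\alpha}(\overline\Omega)$, $q/p\le1+\alpha/N$. The condition $\vartheta>p^*-1$ is then the threshold found in \cite{CPY,DS,Han} for $\mu\equiv0$, and it admits exponents $\vartheta<p$ exactly when $N>p^2+p$. If $a=0$ and $q\le p(N-1)/(N-p)$, such exponents are admitted exactly when $N>q(p+1)$. For instance, both theorems apply to $\mu=\mathbf 1_D$ with $N=10$, $p=2$, $q=9/4$ and $\vartheta=7/4$.

(iii) We do not know whether an unbounded sequence of critical values exists without (H$_1$), or for $\vartheta\le p^*-\kappa$.
\end{remark}

For Theorem \ref{thm1} we truncate the nonlinearity as in \cite{Wang}. The limit \eqref{weyl} is obtained by the subadditivity method of Gromov \cite{Gromov} and Liokumovich-Marques-Neves \cite{LMN}. This method was applied by Gaspar-Guaraco \cite{GG} to the Allen-Cahn energy and by Mazurowski \cite{Maz} to the eigenvalues of the $p$-Laplacian.

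For Theorem \ref{thm2} we follow the plan of \cite{DS,CPY}: find the slowest concentration scale, bound the solution on a suitable annulus, and contradict a local Pohozaev relation. Those papers carry out the plan by means of a decomposition into bubbles, decay estimates for entire solutions and potential estimates. These tools are not at hand for a nonhomogeneous operator with a discontinuous coefficient. We replace them by a recursive inequality for the measures of dyadic level sets and a Caccioppoli estimate. We derive the Pohozaev relation, as an inequality, from convexity and one-sided domain variations, so that boundedness is the only regularity required. A continuation in the truncation height then shows that the energies are unbounded.

We close with the work on \eqref{problem} that is nearest to ours. Sequences of solutions tending to zero, with no smallness condition on $\lambda$, are known from Liu-Papageorgiou \cite{LP} and Papageorgiou-Vetro-Winkert \cite{PVW}, whose solutions change sign, and from Ho-Winkert \cite{HW}, who assume that $\mu$ is Lipschitz and $q/p<1+1/N$. Thus the removal of the bound on $\lambda$ is not new in itself. What Theorem \ref{thm1} adds is the law \eqref{weyl}, together with the freedom in $q$ and $\mu$. The theorem of \cite{FFW} was carried over to more general critical terms, for small $\lambda$, by Ha-Ho \cite{HH} and Arora-Crespo-Blanco-Winkert \cite{ACW}. For $\vartheta\ge p$, Colasuonno-Perera \cite{CP} found one nontrivial solution when $\mu$ vanishes on a ball. For $p<\vartheta<q$, Farkas-Fiscella-Ho-Winkert \cite{FFHW} found finitely many pairs of negative energy when the critical term has a small coefficient. We know of no earlier result that gives an unbounded sequence of critical values, or compactness at all levels, when $\mu\not\equiv0$ and the embedding into $L^{p^*}(\Omega)$ is not compact.

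\section{Preliminaries}\label{sec2}

Throughout this section $1<p<N$, $q>p$, $0\le\mu\in L^1(\Omega)$, $1<\vartheta<p^*$ and $\lambda>0$. Functions are extended by zero outside their domains. We write $\|\cdot\|_r$ for the $L^r$-norm, $\|\cdot\|_{q,\mu}$ for the norm of $L^q(\Omega,\mu\dx)$, and $\HH(x,t)=t^p+\mu(x)t^q$. Let $W=W_0^{1,\HH}(\Omega)\subset W_0^{1,p}(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for the norm
\[
\|u\|=\|\nabla u\|_p+\|\nabla u\|_{q,\mu}.
\]
This norm is equivalent to the Luxemburg norm of $|\nabla u|$, so under \eqref{FFW} the space is the one used in \cite{FFW}. It is reflexive, being isomorphic to a closed subspace of a product of reflexive Lebesgue spaces. Sobolev's inequality $S\|u\|_{p^*}^p\le\|\nabla u\|_p^p$ holds on $W$, and the embedding $W\hookrightarrow L^r(\Omega)$ is compact for $1\le r<p^*$. The functional
\[
E(u)=\frac1p\|\nabla u\|_p^p+\frac1q\|\nabla u\|_{q,\mu}^q
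\]
is convex and of class $C^1$ on $W$.

Lipschitz functions with compact support in $\Omega$ lie in $W$, by mollification. Let $u\in W$ and let $\phi\colon\R\to\R$ be Lipschitz and piecewise $C^1$. Then $\phi(u)\in W$ if $\phi(0)=0$, and $\psi\phi(u)\in W$ if $\phi$ is bounded and $\psi\in C_c^1(\Omega)$. Under \eqref{FFW}, also $\psi u\in W$ for $\psi\in C^1(\R^N)$. In each case, replacing $u$ by smooth approximations gives a sequence that is bounded in $W$ and converges in $L^p(\Omega)$. This justifies the test functions used below.

For a fixed $s\in[p,p^*)$ and $M>0$ we define
\[
g_M(t)=\min\{|t|,M\}^{p^*-s}|t|^{s-2}t,\qquad f_M(t)=\lambda|t|^{\vartheta-2}t+g_M(t).
\]
Let $G_M$ and $F_M$ be their primitives vanishing at $0$, and let
\[
I_M(u)=E(u)-\int_\Omega F_M(u)\dx .
\]
On $(0,\infty)$ the function $g_M(t)/t^{s-1}$ is nondecreasing and $g_M(t)/t^{p^*-1}$ is nonincreasing. Hence
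\begin{equation}\label{g}
0\le sG_M(t)\le g_M(t)t\le p^*G_M(t)\le|t|^{p^*}.
\end{equation}
If $\|u\|_\infty\le M$, then $I_M(u)=J_\lambda(u)$ and $I_M'(u)=J_\lambda'(u)$.

\begin{lemma}\label{PS}
Every bounded sequence $\{u_n\}\subset W$ with $I_M'(u_n)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
We may assume $u_n\rightharpoonup u$. Since $f_M$ is subcritical, $\langle E'(u_n),u_n-u\rangle\to0$, and convexity gives $\limsup E(u_n)\le E(u)$. Both terms of $E$ are weakly lower semicontinuous, so $\|\nabla u_n\|_p\to\|\nabla u\|_p$ and $\|\nabla u_n\|_{q,\mu}\to\|\nabla u\|_{q,\mu}$. Uniform convexity of the two Lebesgue spaces yields $u_n\to u$.
\end{proof}

\begin{lemma}\label{DG}
For each $K>0$ there is $\eps_K>0$, independent of $M$ and with $\eps_K=\eps_1$ for $K\ge1$, such that every critical point $u$ of $I_M$ or of $J_\lambda$ with $\int_\Omega(|u|-K)_+^{p^*}\dx\le\eps_K$ satisfies $\|u\|_\infty\le2K$. In particular, every critical point belongs to $L^\infty(\Omega)$.
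\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Put $k_j=(2-2^{-j})K$ and $Y_j=\int_\Omega(|u|-k_j)_+^{p^*}\dx$. Where $|u|>k_{j+1}$ we have $|u|\le2^{j+2}(|u|-k_j)$. Testing with $\sgn(u)(|u|-k_{j+1})_+$ gives
\[
SY_{j+1}^{p/p^*}\le(1+\lambda K^{\vartheta-p^*})\int_{\{|u|>k_{j+1}\}}|u|^{p^*}\dx
\le(1+\lambda K^{\vartheta-p^*})2^{(j+2)p^*}Y_j .
\]
Thus $Y_{j+1}\le C_KD^jY_j^{1+\eta}$, where $\eta=p^*/p-1$, $D=D(N,p)>1$, and we may take $C_K=C_1$ for $K\ge1$. If $Y_0\le\eps_K:=C_K^{-1/\eta}D^{-1/\eta^2}$, induction gives $Y_j\le D^{-j/\eta}Y_0\to0$. The last assertion follows by taking $K$ large.
\end{proof}

For $\ell>0$, let $Z_\ell$ be the space of those $v\in W^{1,p}(\R^N)$ that have mean zero on each cube of the lattice $\ell\mathbb Z^N$. Poincar\'e's inequality on these cubes gives
\begin{equation}\label{poincare}
\|v\|_p\le C(N,p)\,\ell\,\|\nabla v\|_p\quad\text{for }v\in Z_\ell .
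\end{equation}

We turn to the topological tools. Let $A$ be a closed symmetric subset of a Banach space $X$ with $0\notin A$. Its genus $\gamma(A)$ is the infimum of the integers $n$ for which an odd continuous map $A\to\R^n\setminus\{0\}$ exists, with $\gamma(\emptyset)=0$. The genus is subadditive, $\gamma(S^{n-1})=n$, and $\gamma(A)\le\gamma(A')$ if there is an odd continuous map $A\to A'$, see \cite[Chapter 7]{Rab}. If $Z\subset X$ is the common kernel of $m$ continuous linear functionals, then
\begin{equation}\label{codim}
\gamma(A)\le\gamma(A\cap Z)+m .
\end{equation}
To see this, extend an odd map $A\cap Z\to\R^n\setminus\{0\}$ to an odd continuous map $X\to\R^n$ and append the $m$ functionals. The next proposition contains Clark's theorem and the deformation theorem, see \cite{Clark} and \cite[Chapter 9 and Theorem A.4]{Rab}.

\begin{proposition}\label{abstract}
Let $I\in C^1(X,\R)$ be even, with $I(0)=0$, and satisfy the Palais-Smale condition.
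\begin{enumerate}
\item[\textnormal{(i)}] Let $c_k=\inf_{\gamma(A)\ge k}\sup_AI$. If $-\infty<c_k=\dots=c_{k+l}<0$ for some $l\ge0$, then the set of critical points at level $c_k$ has genus at least $l+1$.
\item[\textnormal{(ii)}] If $c>0$ is not a critical value, there are $\eps>0$ and an odd homeomorphism of $X$ that is the identity on $\{I\le0\}$ and maps $\{I\le c+\eps\}$ into $\{I\le c-\eps\}$.
\end{enumerate}
\end{proposition}

\section{Proof of the first main result}\label{sec3}

The hypotheses of Theorem \ref{thm1} are in force in this section. We begin with the model functional
\[
\Phi(v)=\frac1p\|\nabla v\|_p^p-\frac1\vartheta\|v\|_\vartheta^\vartheta .
\]
For a nonempty bounded open set $U$ and $t>0$, let
\[
A(U,t)=\{v\in W_0^{1,p}(U):\Phi(v)\le-t|U|\},\qquad n(U,t)=\gamma(A(U,t)).
\]
The map $v\mapsto R^{\beta/\vartheta}v(\cdot/R)$ multiplies $\Phi$ by $R^{N+\beta}$. Therefore
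\begin{equation}\label{scaling}
n(U,t)=n(t^{-1/\beta}U,1).
\end{equation}

Suppose that $v\in W_0^{1,p}(U)\cap Z_\ell$ satisfies $\|\nabla v\|_p^p\le\frac{2p}\vartheta\|v\|_\vartheta^\vartheta$, as it does when $\Phi(v)\le0$. By H\"older's inequality and \eqref{poincare}, $\|\nabla v\|_p^{p-\vartheta}\le C\ell^\vartheta|U|^{1-\vartheta/p}$. Hence
\begin{equation}\label{density}
\|v\|_p^p+\|\nabla v\|_p^p\le C_\ell|U|,
\end{equation}
where $C_\ell$ is independent of $U$ and tends to $0$ as $\ell\to0$. In particular $A(U,t)\cap Z_\ell$ is empty for small $\ell$, and so $n(U,t)<\infty$ by \eqref{codim}.

Let $\eta\in(0,1)$. We say that an open set $V\subset U$ \emph{fills $U$ up to $\eta$} if
\[
|\{x\in U:\dist(x,\R^N\setminus V)<2/\eta\}|\le\eta|U| .
\]
In this case the function $\chi_V=\min\{1,(\eta\dist(\cdot,\R^N\setminus V)-1)_+\}$ has compact support in $V$, and $|\nabla\chi_V|\le\eta$, $|U\cap\{\chi_V\ne1\}|\le\eta|U|$. For $v\in W_0^{1,p}(U)$ we then have
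\[
\|\nabla(\chi_Vv)\|_p\le\|\nabla v\|_p+\eta\|v\|_p,\qquad
\int_{\{\chi_V\ne1\}}|v|^\vartheta\dx\le\|v\|_p^\vartheta(\eta|U|)^{1-\vartheta/p}.
\]
Consequently, given $\eps\in(0,1)$ and $\ell>0$, there is $\eta=\eta(\eps,\ell)$ such that
\begin{equation}\label{cut}
\Phi(\chi_Vv)\le\Phi(v)+\eps|U|
\end{equation}
whenever $V$ fills $U$ up to $\eta$ and $v$ satisfies \eqref{density}.

\begin{lemma}\label{model}
There is $\mathfrak c=\mathfrak c(N,p,\vartheta)\in(0,\infty)$ such that
\[
\lim_{R\to\infty}\frac{n(RU,t)}{|RU|}=\mathfrak c\,t^{-N/\beta}
\]
for all $t>0$ and all nonempty bounded open sets $U$ with $|\partial U|=0$.
\end{lemma}

\begin{proof}
By \eqref{scaling} it suffices to treat $t=1$. Fix $\eps$, $\ell$ and $\eta=\eta(\eps,\ell)$. For large $R$, at most $2\ell^{-N}|RU|$ cubes of the lattice $\ell\mathbb Z^N$ meet $RU$. Let $V_1,\dots,V_m$ be disjoint nonempty open sets whose union $V$ fills $RU$ up to $\eta$, and put $\chi_i=\chi_V\mathbf 1_{V_i}$. For $v\in A(RU,1)\cap Z_\ell$, inequality \eqref{cut} gives
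\[
\sum_i\Phi(\chi_iv)\le-(1-\eps)|RU|\le-(1-\eps)\sum_i|V_i| .
\]
So $\chi_iv\in A(V_i,1-\eps)$ for at least one $i$. Subadditivity of the genus and \eqref{codim} yield
\begin{equation}\label{subadd}
n(RU,1)\le\sum_in(V_i,1-\eps)+2\ell^{-N}|RU| .
\end{equation}

Let $Q=(0,1)^N$ and $\mathfrak c=\liminf_{R\to\infty}R^{-N}n(RQ,1)$. Take as $V_i$ the open cubes of the lattice $R_0\mathbb Z^N$ that lie in $RU$. Their union fills $RU$ up to $\eta$ if first $R_0$ and then $R$ are chosen large. Thus
\[
\limsup_{R\to\infty}\frac{n(RU,1)}{|RU|}\le R_0^{-N}n(R_0Q,1-\eps)+2\ell^{-N}.
\]
The case $U=Q$ shows that $\mathfrak c<\infty$. By \eqref{scaling}, the first term on the right has lower limit $(1-\eps)^{-N/\beta}\mathfrak c$ as $R_0\to\infty$. Letting afterwards $\eps\to0$ and $\ell\to\infty$, we get
\begin{equation}\label{upper}
\limsup_{R\to\infty}\frac{n(RU,1)}{|RU|}\le\mathfrak c .
\end{equation}
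In particular, the limit exists and equals $\mathfrak c$ for translates and dilates of $Q$.

For general $U$, choose such a cube $Q'\supset\overline U$ and apply \eqref{subadd} in $RQ'$ with $V_1=RU$ and $V_2=R(Q'\setminus\overline U)$. This is allowed for large $R$ because $|\partial U|=0$. Using \eqref{scaling}, and \eqref{upper} for $Q'\setminus\overline U$, we find
\[
\mathfrak c|Q'|\le(1-\eps)^{-N/\beta}\Big(|U|\liminf_{R\to\infty}\frac{n(RU,1)}{|RU|}
+\mathfrak c|Q'\setminus U|\Big)+2\ell^{-N}|Q'| .
\]
Letting $\eps\to0$ and $\ell\to\infty$ shows that the lower limit is at least $\mathfrak c$.

It remains to prove $\mathfrak c>0$. Write $\Theta_H(t)=\max\{-H,\min\{t,H\}\}$. Pick $\varphi\in C_c^\infty(Q)$ with $\Phi(\varphi)=-2t_0<0$, and note that $\Phi(t\varphi)\le0$ for $|t|\le1$. For an even integer $R$, let $2k=R^N$ and let $\varphi_1,\dots,\varphi_{2k}$ be the translates of $\varphi$ to the unit cubes of $RQ$. Let $P$ range over the unit sphere of the $k$-dimensional space of real polynomials of degree less than $k$. The $k$-th largest of the numbers $|P(1)|,\dots,|P(2k)|$ is positive, so by compactness it has a lower bound $\delta>0$. Hence
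\[
P\mapsto\sum_{j=1}^{2k}\Theta_1\big(P(j)/\delta\big)\varphi_j
\]
is an odd continuous map into $A(RQ,t_0)$. Therefore $n(RQ,t_0)\ge R^N/2$, and $\mathfrak c>0$.
\end{proof}

For the rest of this section we take $s=p$ and fix $M>0$ so small that
\begin{equation}\label{smallM}
p\int_\Omega G_M(u)\dx\le\int_\Omega g_M(u)u\dx\le M^{p^*-p}\|u\|_p^p
\le\frac{p-\vartheta}{2p}\|\nabla u\|_p^p\quad\text{on }W .
\end{equation}
Then $I_M$ is coercive and bounded from below, and it satisfies the Palais-Smale condition by Lemma \ref{PS}. Its minimax levels are
\begin{equation}\label{ck}
c_k=\inf\Big\{\sup_AI_M:\ A\subset W\setminus\{0\}\text{ closed in $W$ and symmetric},\ \gamma(A)\ge k\Big\}.
\end{equation}

\begin{lemma}\label{levels}
We have $k^{\beta/N}c_k\to-\mathfrak c^{\beta/N}\lambda^{p/(p-\vartheta)}|\Omega|^{1+\beta/N}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Put $t_R=\lambda^{p/(p-\vartheta)}|\Omega|R^{-\beta}$ and $\gamma_R=\gamma(\{I_M\le-t_R\})$. If $\gamma_R\ge k$ then $c_k\le-t_R$, and if $\gamma_R<k$ then $c_k\ge-t_R$. So it suffices to show that $\gamma_R/|R\Omega|\to\mathfrak c$ as $R\to\infty$.

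We relate $u$ on $\Omega$ and $v$ on $R\Omega$ by $u(x)=\lambda^{1/(p-\vartheta)}R^{-\beta/\vartheta}v(Rx)$. Since $0\le G_M(t)\le C|t|^p$ and $\mu\in L^1(\Omega)$, a change of variables gives
\begin{equation}\label{compare}
-CR^{-p}\frac{\|v\|_p^p}{|R\Omega|}\le\frac{I_M(u)}{t_R}-\frac{\Phi(v)}{|R\Omega|}
\le CR^{-\beta(q-p)/p}\|\nabla v\|_\infty^q ,
\end{equation}
with $C$ independent of $R$. Fix $\eps\in(0,1)$ and $\ell>0$, and let $R$ be large.

If $I_M(u)\le-t_R$, then $\|\nabla v\|_p^p\le\frac{2p}\vartheta\|v\|_\vartheta^\vartheta$ by \eqref{smallM}. If also $v\in Z_\ell$, then \eqref{density} and \eqref{compare} give $v\in A(R\Omega,1-\eps)$. By \eqref{codim},
\begin{equation}\label{gR1}
\gamma_R\le n(R\Omega,1-\eps)+2\ell^{-N}|R\Omega| .
\end{equation}

Conversely, let $v\in A(R\Omega,1+4\eps)\cap Z_\ell$. We regularize $v$ in three steps, each of which raises $\Phi$ by at most $\eps|R\Omega|$. The parameters depend on $\eps$ and $\ell$, but not on $R$ or $v$. First let $v_1=\Theta_H(v)$ with $H$ large. Here we use $\Phi(v_1)\le\Phi(v)+H^{\vartheta-p}\|v\|_p^p$ and \eqref{density}, which $v_1$ satisfies as well. Next let $v_2=\chi_{R\Omega}v_1$. Here \eqref{cut} applies, since $R\Omega$ fills itself up to $\eta(\eps,\ell)$ for large $R$. Finally let $v_3$ be the mollification of $v_2$ at a small scale $h<1$. Here we use $\|\nabla v_3\|_p\le\|\nabla v_2\|_p$ and $\|v_3-v_2\|_p\le h\|\nabla v_2\|_p$, together with \eqref{density} and H\"older's inequality. We arrive at
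\[
v_3\in C_c^\infty(R\Omega),\qquad\|\nabla v_3\|_\infty\le CH/h,\qquad\Phi(v_3)\le-(1+\eps)|R\Omega| .
\]
By \eqref{compare}, the function $u_3\in W$ that corresponds to $v_3$ satisfies $I_M(u_3)\le-t_R$ for large $R$. The map $v\mapsto u_3$ is odd and continuous from $L^p$ into $C^1(\overline\Omega)$, hence into $W$. By \eqref{codim},
\begin{equation}\label{gR2}
\gamma_R\ge n(R\Omega,1+4\eps)-2\ell^{-N}|R\Omega| .
\end{equation}
Since $\eps$ and $\ell$ are arbitrary, \eqref{gR1}, \eqref{gR2} and Lemma \ref{model} complete the proof.
\end{proof}

\begin{lemma}\label{sign}
There is $m_0>0$ such that $\|u\|_\infty\ge m_0$ for every nontrivial weak solution $u\ge0$ of \eqref{problem}.
\end{lemma}

\begin{proof}
We may assume $u\le1$. Let $\varphi\in C_c^1(\Omega)$ with $0\le\varphi\le1$, let $\delta\in(0,1)$ and put $w=u+\delta$. For $r\in\{p,q\}$, Young's inequality gives
\[
q\varphi^{q-1}|\nabla\varphi|w^{1-p}|\nabla u|^{r-1}
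\le\frac{p-1}2\varphi^qw^{-p}|\nabla u|^r+Cw^{r-p}|\nabla\varphi|^r .
\]
Testing the equation with $\varphi^qw^{1-p}$ therefore yields
\begin{equation}\label{log}
\lambda\int_\Omega\varphi^q\frac{u^{\vartheta-1}}{w^{p-1}}\dx
+\frac{p-1}2\int_\Omega\varphi^q|\nabla\log w|^p\dx\le C_\varphi,
\end{equation}
with $C_\varphi$ independent of $u$ and $\delta$. Suppose that $u$ vanishes on a subset of $\Omega$ of positive measure. Since $\Omega$ is connected, \eqref{log} and Poincar\'e's inequality then keep $\log(1+u/\delta)$ bounded in $L^p_{\rm loc}(\Omega)$ as $\delta\to0$, which forces $u=0$. Hence $u>0$ almost everywhere in $\Omega$. Letting $\delta\to0$ in \eqref{log} gives $\lambda\|u\|_\infty^{\vartheta-p}\int_\Omega\varphi^q\dx\le C_\varphi$, and the claim follows since $\vartheta<p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{levels}, the nondecreasing sequence $\{c_k\}$ is negative and tends to $0$. A set of genus at least two is infinite, so Proposition \ref{abstract}(i) provides distinct pairs $\pm u_k$ of critical points of $I_M$ with $I_M(u_k)=c_k$. By \eqref{smallM},
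\[
-c_k=\frac1\vartheta\langle I_M'(u_k),u_k\rangle-I_M(u_k)
\ge\frac1{2\beta}\int_\Omega\HH(x,|\nabla u_k|)\dx .
\]
Thus $u_k\to0$ in $W$, and Lemma \ref{DG}, applied with arbitrarily small $K$, gives $\|u_k\|_\infty\to0$. For large $k$ it follows that $u_k$ solves \eqref{problem}, that $J_\lambda(u_k)=c_k$, and, by Lemma \ref{sign}, that $u_k$ changes sign. Lemma \ref{levels} gives \eqref{weyl} with $\mathfrak w=\mathfrak c^{\beta/N}$.
\end{proof}

\section{Proof of the second main result}\label{sec4}

We now assume the hypotheses of Theorem \ref{thm2}. We fix $s$ with $\max\{q,\vartheta\}<s<p^*$ and let $M$ vary in $[1,\infty)$. Positive constants $c$ and $C$ never depend on $M$, or on the index $n$ of a sequence.

Let $\bar s=(q+s)/2$. From \eqref{g}, $g_M(t)t\ge|t|^s-1$ and $\vartheta<s$ we obtain
\begin{equation}\label{AR}
I_M(u)-\frac1{\bar s}\langle I_M'(u),u\rangle
\ge\Big(\frac1q-\frac1{\bar s}\Big)\int_\Omega\HH(x,|\nabla u|)\dx-C .
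\end{equation}
With Lemma \ref{PS}, this shows that $I_M$ satisfies the Palais-Smale condition. Our main task is to bound its critical points in $L^\infty(\Omega)$ independently of $M$. The first lemma finds the lowest height at which an unbounded sequence concentrates.

\begin{lemma}\label{height}
Let $u_n$ be a critical point of $I_{M_n}$, where $M_n\geq 1$. Suppose that $\{u_n\}$ is bounded in $W$ and $\|u_n\|_\infty\to\infty$. Let $\delta\in(0,1)$ and $d\in(0,p^*/p)$. Then, along a subsequence, there are $T_n\to\infty$ such that
\begin{align}
|\{|u_n|>T_n\}|&\ge cT_n^{-p^*},\label{h1}\\
\int_{\{|u_n|>T_n^\delta\}}|u_n|^{p^*-d}\dx&\le CT_n^{-d}.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
For integers $j\ge0$ put
\[
\xi_j=\xi_j(n)=2^{jp}\,|\{|u_n|>2^j\}|^{p/p^*}.
\]
Then $\xi_j\le\|u_n\|_{p^*}^p\le\Lambda$ for some constant $\Lambda$. Let $w_j=\min\{(|u_n|-2^j)_+,2^j\}$. Testing with $\sgn(u_n)w_j$ gives
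\[
2^{-p}S\xi_{j+1}\le\|\nabla w_j\|_p^p\le(1+\lambda)2^j\int_{\{|u_n|>2^j\}}|u_n|^{p^*-1}\dx .
\]
Splitting the last integral dyadically, we obtain
\begin{equation}\label{recursion}
\xi_{j+1}\le C_0\sum_{i\ge j}2^{j-i}\xi_i^{p^*/p}.
\end{equation}

Fix $\nu\in(dp/p^*,1)$. For integers $0\le j_0\le m$, let $y_j=2^{-(j-j_0)/\delta}+2^{\nu(j-m)}$. Then $\sum_{i\ge j}2^{j-i}y_i\le C_1y_{j+1}$ with $C_1=C_1(\delta,\nu)$. Choose $\eps>0$ with $C_0C_1\eps^{p^*/p-1}\le1/2$.

\smallskip
\noindent\textbf{Claim:} \emph{If $\xi_j\le\eps$ for $j_0\le j<m$, then $\xi_j\le Cy_j$ for all $j\ge j_0$, with $C$ independent of $m$.}
\smallskip

For $j=j_0$ and for $j\ge m$ we have $y_j\ge1$, hence $\xi_j\le\Lambda y_j$. In particular $\Xi=\sup_{j\ge j_0}\xi_j/y_j$ is finite. For $j_0\le j<m$, we split the sum in \eqref{recursion} at $i=m$ and get
\[
\xi_{j+1}\le\tfrac12\Xi\,y_{j+1}+C_0\Lambda^{p^*/p}2^{j+1-m}
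\le\big(\tfrac12\Xi+C_0\Lambda^{p^*/p}\big)y_{j+1}.
\]
Thus $\Xi\le\max\{\Lambda,2C_0\Lambda^{p^*/p}\}$, which is the Claim.

\smallskip
Along a subsequence, $u_n\to u$ almost everywhere with $u\in L^{p^*}(\Omega)$. For each $j$ we have $\limsup_n|\{|u_n|>2^j\}|\le|\{|u|\ge2^j\}|$, and the right-hand side is $o(2^{-jp^*})$ as $j\to\infty$. So we can fix $j_0$ such that
\begin{equation}\label{j0}
\limsup_{n\to\infty}\xi_j(n)<\eps\quad\text{for every }j\ge j_0 .
\end{equation}
Suppose that, for some $n$, we have $\xi_j(n)\le\eps$ for all $j\ge j_0$. Letting $m\to\infty$ in the Claim gives $\xi_j\le C2^{-(j-j_0)/\delta}$. Hence
\[
\int_{\{|u_n|>2^{j_1}\}}|u_n|^{p^*}\dx\le2^{p^*}\sum_{j\ge j_1}\xi_j^{p^*/p}\le\eps_1
\]
for some $j_1$ independent of $n$, and Lemma \ref{DG} gives $\|u_n\|_\infty\le2^{j_1+1}$. This fails for large $n$. Therefore there is a least $m_n\ge j_0$ with $\xi_{m_n}(n)>\eps$, and $m_n\to\infty$ by \eqref{j0}.

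Put $T_n=2^{m_n}$, so that \eqref{h1} holds. We apply the Claim with $m=m_n$ for $j\le m_n$, and use $\xi_j\le\Lambda$ for $j>m_n$. For large $n$, the integral in \eqref{h2} is at most
\begin{align*}
C\sum_{j\ge\lfloor\delta m_n\rfloor}2^{-jd}\xi_j^{p^*/p}
&\le C\sum_{j\ge\lfloor\delta m_n\rfloor}2^{-\frac{jp^*}{\delta p}}
+C\sum_{j\le m_n}2^{-jd+\frac{\nu p^*}p(j-m_n)}+C\sum_{j>m_n}2^{-jd}\\
&\le CT_n^{-p^*/p}+CT_n^{-d},
\end{align*}
because $\nu p^*/p>d>0$. This proves \eqref{h2}.
\end{proof}

Next we locate a point of concentration, by the covering argument familiar from Lions' vanishing lemma, and show that the weight is small there.

\begin{lemma}\label{point}
In the situation of Lemma \ref{height}, let $r_n=T_n^{-p/(N-p)}$. There are $z_n\in\Omega$ such that
\begin{equation}\label{mass}
\int_{B(z_n,Cr_n)}|u_n|^\vartheta\dx\ge cT_n^{\vartheta-p^*}
\end{equation}
and
\begin{equation}\label{musmall}
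\mu\le C\rho^a\ \text{ on }B(z_n,4\rho)\quad\text{for all }\rho\in[r_n,1].
\end{equation}
Along a subsequence, $z_n$ converges to a point $x_0$ at which \textnormal{(H$_1$)(b)} holds.
\end{lemma}

\begin{proof}
Let $w=\min\{(|u_n|-T_n/2)_+,T_n/2\}$. Then $\|w\|_{p^*}\ge c$ by \eqref{h1}, and $|\{w>0\}|\le CT_n^{-p^*}=Cr_n^N$. Tile $\R^N$ by cubes $Q$ of side $C'r_n$, with $C'$ so large that $w$ vanishes on at least half of each cube. The Sobolev-Poincar\'e inequality gives
\begin{equation}\label{SP}
\Big(\int_Qw^{p^*}\dx\Big)^{p/p^*}\le C(N,p)\int_Q|\nabla u_n|^p\dx .
\end{equation}
Summing over the cubes, we get $c\le C\|\nabla u_n\|_p^p\max_Q(\int_Qw^{p^*}\dx)^{p/N}$. So some cube $Q_n$ satisfies $\int_{Q_n}w^{p^*}\dx\ge c$. Since $w\le\min\{|u_n|,T_n\}$, this gives \eqref{mass} for any $z_n\in Q_n$.

By \eqref{SP} we have $\int_{Q_n\cap\Omega}|\nabla u_n|^p\dx\ge c$, and H\"older's inequality yields
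\[
c\,|Q_n|^{-\frac{q-p}p}\inf_{Q_n\cap\Omega}\mu\le\|\nabla u_n\|_{q,\mu}^q\le C .
\]
We can therefore choose $z_n\in Q_n\cap\Omega$ with $\mu(z_n)\le Cr_n^{N(q-p)/p}\le Cr_n^a$. Now \eqref{musmall} follows from (H$_2$).

Let $z_n\to x_0$ along a subsequence. Since $\int_{Q_n}|u_n|^{p^*}\dx\ge c$ and $|Q_n|\to0$, the sequence $\{u_n\}$ is not relatively compact in $L^{p^*}(\Omega\cap B)$ for any ball $B$ centered at $x_0$. Thus (a) fails at $x_0$, and (b) holds.
\end{proof}

The following local Pohozaev inequality is valid up to the boundary.

\begin{lemma}\label{pohozaev}
Let \textnormal{(H$_1$)(b)} hold at $x_0$. There are $\rho_0,C>0$ such that, for every $M\ge1$, every critical point $u$ of $I_M$, $|z-x_0|<\rho_0$ and $0<\rho<\rho_0$,
\[
\int_{B(z,2\rho)}|u|^\vartheta\dx\le C\mathcal R,\qquad
\mathcal R:=\int_{\mathcal A}\big(\HH(x,|\nabla u|)+\HH(x,|u|/\rho)+|u|^{p^*}+1\big)\dx,
\]
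where $\mathcal A=\{2\rho\le|x-z|\le3\rho\}$.
\end{lemma}

\begin{proof}
Take $\rho_0$ so small that $B(z,3\rho)\subset B$. Let $\psi\in C_c^\infty(B(z,3\rho))$ satisfy $0\le\psi\le1$, $\psi=1$ on $B(z,2\rho)$ and $|\nabla\psi|\le2/\rho$. Define
\[
X(x)=\psi(x)\big(x-z+6\delta_0^{-1}\rho\,e\big),\qquad\Psi_t(x)=x+tX(x).
\]
Then $X\cdot e\ge(1-\delta_0)|X|$ and $|X|\le C\rho\psi$. The matrix $DX-\psi\,\mathrm{Id}$ is bounded by $C$ and vanishes outside $\mathcal A$. For small $t>0$ the map $\Psi_t$ is a diffeomorphism of $\R^N$, and (b) gives
\[
\Psi_t(\Omega)\subset\Omega,\qquad\mu\circ\Psi_t\le(1+Lt|X|)\mu\ \text{ in }\Omega .
\]
So composition with $\Psi_t^{-1}$ maps $C_c^\infty(\Omega)$ into itself and is bounded for $\|\cdot\|$. Hence $u_t=u\circ\Psi_t^{-1}$ belongs to $W$, and
\[
E(u_t)\le\int_\Omega\Big(\frac1p|(D\Psi_t)^{-\top}\nabla u|^p
+(1+Lt|X|)\frac\mu q|(D\Psi_t)^{-\top}\nabla u|^q\Big)\det D\Psi_t\dx .
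\]
The right-hand side equals $E(u)$ at $t=0$. Its derivative there is at most
\begin{equation}\label{derivative}
\frac{N-p}p\int_\Omega\psi|\nabla u|^p\dx
+\Big(\frac{N-q}q+C\rho\Big)\int_\Omega\psi\mu|\nabla u|^q\dx+C\mathcal R .
\end{equation}
Since $q>p$, we may take $\rho_0$ so small that $\frac{N-q}q+C\rho_0\le\frac{N-p}p=\frac N{p^*}$.

On the other hand, convexity and the equation give
\[
E(u_t)-E(u)\ge\langle E'(u),u_t-u\rangle=\int_\Omega f_M(u)(u_t-u)\dx .
\]
Here $u$ is bounded by Lemma \ref{DG}, and $(u_t-u)/t\to-X\cdot\nabla u$ in $L^p(\R^N)$ because $u\in W^{1,p}(\R^N)$. After division by $t$, the right-hand side therefore tends to
\[
-\int_{\R^N}X\cdot\nabla\big(F_M(u)\big)\dx=\int_\Omega F_M(u)\dv X\dx
\ge N\int_\Omega\psi F_M(u)\dx-C\mathcal R .
\]
We compare this with \eqref{derivative} and then test the equation with $\psi u$, using Young's inequality on $\mathcal A$. The result is
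\[
p^*\int_\Omega\psi F_M(u)\dx\le\int_\Omega\psi\HH(x,|\nabla u|)\dx+C\mathcal R
\le\int_\Omega\psi f_M(u)u\dx+C\mathcal R .
\]
By \eqref{g}, $p^*F_M(t)-f_M(t)t\ge\lambda(p^*/\vartheta-1)|t|^\vartheta$, and the lemma follows.
\end{proof}

We can now prove the a priori bound.

\begin{proposition}\label{apriori}
For every $b\in\R$ there is $K(b)\ge1$ such that $\|u\|_\infty\le K(b)$ whenever $M\ge1$, $I_M'(u)=0$ and $I_M(u)\le b$.
\end{proposition}

\begin{proof}
Otherwise there are critical points $u_n$ of $I_{M_n}$ with $I_{M_n}(u_n)\le b$ and $\|u_n\|_\infty\to\infty$. They are bounded in $W$ by \eqref{AR}. With $\sigma,\tau,\kappa$ from \eqref{kappa}, fix $\delta$ such that
\begin{equation}\label{delta}
0<\delta<\min\{1,\tau\},\qquad N\delta<\vartheta-p^*+\kappa,
\end{equation}
and put
\[
d=\frac\tau{1-(1-\delta)p/p^*},\qquad\theta=\frac a{p^*}\in[0,1),\qquad l=\frac q{\delta(1-\theta)}>q .
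\]
Then $0<d<\tau N/p\le p^*/p$. Let $T_n$, $r_n$, $z_n$ and $x_0$ be given by Lemmas \ref{height} and \ref{point}. We omit the index $n$.

\smallskip
\noindent\textbf{Step 1:} \emph{A Caccioppoli estimate.} For $\rho\in[r,1]$, let $\mathcal A'=\{\rho<|x-z|<4\rho\}$. Take $\chi\in C_c^\infty(\mathcal A')$ with $0\le\chi\le1$, $|\nabla\chi|\le2/\rho$ and $\chi=1$ on $\mathcal A=\{2\rho\le|x-z|\le3\rho\}$. Define
\begin{gather*}
Y=\int_\Omega\chi^l\HH(x,|\nabla u|)\dx,\qquad
D=\int_\Omega\chi^{l-q}\HH(x,|u|/\rho)\dx,\qquad
P=\int_\Omega\chi^l|u|^{p^*}\dx,\\
V=\|\chi^{l/p}u\|_{p^*}^p,\qquad
D'=\int_\Omega\chi^{(1-\delta)l}(|u|/\rho)^\sigma\dx .
\end{gather*}
Testing with $\chi^lu$ and using Young's inequality gives $Y\le C(D+P+\rho^N)$. Sobolev's inequality gives $V\le C(Y+D)$. Since $q-a=(1-\theta)\sigma$ and $a=\theta p^*$, we have
\[
\chi^{l-q}\rho^{a-q}|u|^q=\big(\chi^l|u|^{p^*}\big)^\theta\big(\chi^{(1-\delta)l}(|u|/\rho)^\sigma\big)^{1-\theta}.
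\]
Also $(|u|/\rho)^p\le1+(|u|/\rho)^\sigma$ and $l-q\ge(1-\delta)l$. With \eqref{musmall}, these facts give $D\le C(P+D'+\rho^N)$. Altogether,
\begin{equation}\label{cacc}
Y+D+P+V\le C_2(P+D'+\rho^N),
\end{equation}
where $C_2$ is independent of $n$ and $\rho$. By H\"older's inequality,
\begin{equation}\label{P}
P\le\Big(\int_{\mathcal A'}|u|^{p^*}\dx\Big)^{p/N}V .
\end{equation}

\noindent\textbf{Step 2:} \emph{Choice of the annulus.} The radii $4^iT^{-(\tau-\delta)/\sigma}$, $i=0,1,\dots$, give disjoint annuli $\mathcal A'$, and $\|u\|_{p^*}\le C$. So one of these radii, with $i$ bounded independently of $n$, satisfies $C_2(\int_{\mathcal A'}|u|^{p^*}\dx)^{p/N}\le1/2$. We call it $\rho$. Then
\begin{equation}\label{rho}
T^{-(\tau-\delta)/\sigma}\le\rho\le CT^{-(\tau-\delta)/\sigma}.
\end{equation}
Since $0<(\tau-\delta)/\sigma<p/(N-p)$, we have $\rho\to0$ and $r/\rho\to0$. Thus Step~1 applies for large $n$, and \eqref{cacc} and \eqref{P} yield
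\begin{equation}\label{cacc2}
Y+D+P+V\le2C_2(D'+\rho^N).
\end{equation}

\noindent\textbf{Step 3:} \emph{The energy on the annulus.} As $\sigma\le p^*-\tau$ and $T\geq 1$,
\[
D'\le C\rho^{N-\sigma}T^{\delta\sigma}
+\rho^{-\sigma}\int_{\{|u|>T^\delta\}}\chi^{(1-\delta)l}|u|^{p^*-\tau}\dx .
\]
By H\"older's inequality, the choice of $d$, and \eqref{h2}, the last integral is at most
\[
V^{1-\delta}\Big(\int_{\{|u|>T^\delta\}}|u|^{p^*-d}\dx\Big)^{1-(1-\delta)p/p^*}
\le CV^{1-\delta}T^{-\tau}.
\]
Using \eqref{rho} and $(N-\sigma)/\sigma+\sigma\le N$, we conclude that
\[
D'+\rho^N\le CT^{-\kappa+N\delta}+CT^{-\delta}V^{1-\delta}.
\]
We insert this into \eqref{cacc2} and absorb $V$ by Young's inequality. Since $\kappa\le1$, this gives
\begin{equation}\label{annulus}
Y+D+P+\rho^N\le CT^{-\kappa+N\delta}+CT^{-1}\le CT^{-\kappa+N\delta}.
\end{equation}

\noindent\textbf{Step 4:} \emph{Conclusion.} For large $n$, Lemma \ref{pohozaev} applies and $B(z,2\rho)$ contains the ball in \eqref{mass}. Since $\chi=1$ on $\mathcal A$, estimates \eqref{mass} and \eqref{annulus} give
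\[
cT^{\vartheta-p^*}\le\int_{B(z,2\rho)}|u|^\vartheta\dx\le CT^{-\kappa+N\delta}.
\]
As $T\to\infty$, this contradicts \eqref{delta}.
\end{proof}

It remains to construct critical points. Let $Y_k\subset C_c^\infty(\Omega)$ be a subspace of dimension $k$. Let $\Gamma_k$ consist of the odd continuous maps $h\colon Y_k\to W$ that equal the identity outside some bounded set, and put
\[
d_k(M)=\inf_{h\in\Gamma_k}\sup_{u\in Y_k}I_M(h(u)).
\]
Since $s>q$, we have $I_M(u)\le I_1(u)\to-\infty$ as $\|u\|\to\infty$ in $Y_k$. Thus $0\le d_k(M)\le d_k(1)<\infty$.

\begin{lemma}\label{minimax}
The following hold:
\begin{enumerate}
\item[\textnormal{(i)}] if $d_k(M)>0$, then $d_k(M)$ is a critical value of $I_M$;
\item[\textnormal{(ii)}] for fixed $M$, $d_k(M)\to\infty$ as $k\to\infty$;
\item[\textnormal{(iii)}] for fixed $k$, the function $d_k$ is nonincreasing and continuous on $[1,\infty)$.
\end{enumerate}
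\end{lemma}

\begin{proof}
(i) The class $\Gamma_k$ is invariant under composition with the homeomorphism of Proposition \ref{abstract}(ii). If $d_k(M)$ were not critical, this homeomorphism would lower the infimum.

(ii) Fix $R>0$. If $w\in W\cap Z_\ell$ and $\|\nabla w\|_p=R$, then $\|w\|_p\le C\ell R$ and $\|w\|_{p^*}\le CR$. By interpolation we can fix $\ell$ so small that $\int_\Omega F_M(w)\dx\le1$ for all such $w$. Let $k$ exceed the number of cubes of $\ell\mathbb Z^N$ that meet $\Omega$, and let $h\in\Gamma_k$. The set $\{u\in Y_k:\|\nabla h(u)\|_p<R\}$ is a bounded symmetric open neighborhood of $0$. By the Borsuk-Ulam theorem, its boundary contains a point $u$ with $h(u)\in Z_\ell$. Hence $d_k(M)\ge R^p/p-1$.

(iii) Let $1\le M\le M'$, $\omega=(M'/M)^{p^*-s}$ and $t=\omega^{2/(s-q)}\ge1$. Then $G_M\le G_{M'}\le\omega G_M$, so $d_k(M')\le d_k(M)$. Moreover $E(tu)\le t^qE(u)$, and $G_M(tu)\ge t^sG_M(u)$ by \eqref{g}. It follows that
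\begin{align*}
t^{-q}I_M(tu)&\le I_{M'}(u)+\int_\Omega\Big((1-t^{-q})\frac\lambda\vartheta|u|^\vartheta-(\omega^2-\omega)G_M(u)\Big)\dx\\
&\le I_{M'}(u)+C(\omega-1).
\end{align*}
In the last step we used $1-t^{-q}\le\frac{2q}{s-q}(\omega-1)$, $G_M(u)\ge(|u|^s-1)/s$ and $\vartheta<s$. If $h\in\Gamma_k$, then $t\,h(\cdot/t)\in\Gamma_k$. Therefore
\[
d_k(M')\le d_k(M)\le t^q\big(d_k(M')+C(\omega-1)\big),
\]
and continuity follows because $\omega,t\to1$ as $M'/M\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Given $b>0$, we look for a bounded weak solution with energy at least $b$. Let $M_0=K(b)$, with $K$ from Proposition \ref{apriori}. By Lemma \ref{minimax}(ii) there is $k$ with $b':=d_k(M_0)>b$. Put $M_1=\max\{M_0,K(b')\}$.

\smallskip
\noindent\textbf{Case 1:} $d_k(M_1)\ge b$. By Lemma \ref{minimax}, $I_{M_1}$ has a critical point $v$ at the level $d_k(M_1)\in[b,b']$. Then $\|v\|_\infty\le K(b')\le M_1$. So $v$ solves \eqref{problem} and $J_\lambda(v)\ge b$.

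\smallskip
\noindent\textbf{Case 2:} $d_k(M_1)<b$. By continuity, $d_k(M)=b$ for some $M\in(M_0,M_1)$. A critical point $v$ of $I_M$ at this level satisfies $\|v\|_\infty\le K(b)\le M$. So $v$ solves \eqref{problem} and $J_\lambda(v)=b$.

\smallskip
Since $b$ is arbitrary, we obtain the sequence $\{v_k\}$.

Finally, let $b\in\R$ and let $u$ be any weak solution with $J_\lambda(u)\le b$. It is bounded by Lemma \ref{DG}, so for large $M$ it is a critical point of $I_M$ at the same level. Hence $\|u\|_\infty\le K(b)$. The weak solutions with $J_\lambda\le b$ are therefore exactly the critical points of $I_{K(b)}$ at levels at most $b$. This set is closed, it is bounded in $W$ by \eqref{AR}, and so it is compact by Lemma \ref{PS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} A. Ambrosetti, H. Br\'ezis, G. Cerami, \emph{Combined effects of concave and convex nonlinearities in some elliptic problems}, J. Funct. Anal. 122 (1994), 519--543.

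\bibitem{ACW} R. Arora, \'A. Crespo-Blanco, P. Winkert, \emph{Logarithmic double phase problems with generalized critical growth}, arXiv:2501.17985.

\bibitem{BW} T. Bartsch, M. Willem, \emph{On an elliptic equation with concave and convex nonlinearities}, Proc. Amer. Math. Soc. 123 (1995), 3555--3561.

\bibitem{CPY} D. Cao, S. Peng, S. Yan, \emph{Infinitely many solutions for $p$-Laplacian equation involving critical Sobolev growth}, J. Funct. Anal. 262 (2012), 2861--2902.

\bibitem{Clark} D. C. Clark, \emph{A variant of the Lusternik-Schnirelman theory}, Indiana Univ. Math. J. 22 (1972), 65--74.

\bibitem{CP} F. Colasuonno, K. Perera, \emph{Critical growth double phase problems: the local case and a Kirchhoff type case}, arXiv:2306.04762.

\bibitem{CM} M. Colombo, G. Mingione, \emph{Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. 215 (2015), 443--496.

\bibitem{DS} G. Devillanova, S. Solimini, \emph{Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations 7 (2002), 1257--1280.

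\bibitem{EZ} R. Echarghaoui, Z. Zaimi, \emph{Two disjoint and infinite sets of solutions for an elliptic equation with critical Hardy-Sobolev-Maz'ya term and concave-convex nonlinearities}, Tatra Mt. Math. Publ. 83 (2023), 25--42.

\bibitem{FFHW} C. Farkas, A. Fiscella, K. Ho, P. Winkert, \emph{Critical double phase problems involving sandwich-type nonlinearities}, arXiv:2503.22371.

\bibitem{FFW} C. Farkas, A. Fiscella, P. Winkert, \emph{On a class of critical double phase problems}, J. Math. Anal. Appl. 515 (2022), 126420; arXiv:2107.12835.

\bibitem{GP} J. Garc\'{\i}a Azorero, I. Peral Alonso, \emph{Multiplicity of solutions for elliptic problems with critical exponent or with a nonsymmetric term}, Trans. Amer. Math. Soc. 323 (1991), 877--895.

\bibitem{GG} P. Gaspar, M. A. M. Guaraco, \emph{The Weyl law for the phase transition spectrum and density of limit interfaces}, Geom. Funct. Anal. 29 (2019), 382--410.

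\bibitem{Gromov} M. Gromov, \emph{Dimension, non-linear spectra and width}, Lecture Notes in Math. 1317, Springer, 1988.

\bibitem{HH} H. H. Ha, K. Ho, \emph{Multiplicity results for double phase problems involving a new type of critical growth}, arXiv:2305.17859.

\bibitem{Han} P. Han, \emph{Many solutions for elliptic equations with critical exponents}, Israel J. Math. 164 (2008), 125--152.

\bibitem{HW} K. Ho, P. Winkert, \emph{Infinitely many solutions to Kirchhoff double phase problems with variable exponents}, arXiv:2210.02895.

\bibitem{Kaj} R. Kajikiya, \emph{A critical point theorem related to the symmetric mountain pass lemma and its applications to elliptic equations}, J. Funct. Anal. 225 (2005), 352--370.

\bibitem{LMN} Y. Liokumovich, F. C. Marques, A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018), 933--961.

\bibitem{LP} Z. Liu, N. S. Papageorgiou, \emph{Asymptotically vanishing nodal solutions for critical double phase problems}, Asymptot. Anal. 124 (2021), 291--302.

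\bibitem{Maz} L. Mazurowski, \emph{A Weyl law for the $p$-Laplacian}, arXiv:1910.11855.

\bibitem{PVW} N. S. Papageorgiou, F. Vetro, P. Winkert, \emph{Sign changing solutions for critical double phase problems with variable exponent}, Z. Anal. Anwend. 42 (2023), 235--251.

\bibitem{Rab} P. H. Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, Amer. Math. Soc., 1986.

\bibitem{WX} C. Wang, C. Xiang, \emph{Infinitely many solutions for $p$-Laplacian equation involving double critical terms and boundary geometry}, arXiv:1407.7982.

\bibitem{Wang} Z.-Q. Wang, \emph{Nonlinear boundary value problems with concave nonlinearities near the origin}, NoDEA Nonlinear Differential Equations Appl. 8 (2001), 15--33.

\bibitem{Zhikov} V. V. Zhikov, \emph{Averaging of functionals of the calculus of variations and elasticity theory}, Izv. Akad. Nauk SSSR Ser. Mat. 50 (1986), 675--710.

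\end{thebibliography}

\end{document}
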